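\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\journal{\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\bar{\mathrm{H}}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Rayleigh--Taylor instability for
incompressible viscous magnetohydrodynamic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Jiang and Wang proved that a horizontal magnetic field does not suppress
the Rayleigh--Taylor instability of two incompressible, viscous, non-resistive
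fluids in an infinite slab, with or without surface tension. The linearized
problem has solutions that grow exponentially in every Sobolev norm, and the
nonlinear problem admits no Lipschitz stability estimate uniform in time. We give
a short, self-contained proof of both theorems. First, we obtain the growing modes
from one coercive linear problem and the intermediate value theorem. Then, we test
the nonlinear equations against a growing solution run backward in time. All
linear terms cancel, and the nonlinear theorem follows without compactness or
uniqueness arguments. The same computation shows that certain data of size
$\varepsilon$ must grow to size $\sqrt{\varepsilon}$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A heavy fluid resting on a lighter one is in equilibrium under gravity, but it can
lower its potential energy by bending the interface. The resulting growth of small
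disturbances is the Rayleigh--Taylor (R-T) instability \cite{Ra,Ta}; its classical
linear theory is presented in \cite{Ch}.

In magnetohydrodynamics (MHD), the tension of the field lines opposes this motion.
A horizontal field, however, does not resist disturbances that are constant along
it, so one expects the instability to survive in three dimensions. Jiang, Jiang
and Wang \cite{JJW} confirmed this for viscous fluids of zero resistivity, in a
linear and in a nonlinear sense. The purpose of this paper is to prove their two
theorems by a simpler method. We begin by recalling the equations, which are
derived from the Eulerian MHD system in \cite[Section 1]{JJW}.

\subsection{Formulation in Lagrangian coordinates}

Let $I_+=(0,1)$, $I_-=(-1,0)$ and
\[
\Omega=\R^2\times(-1,1),\qquad \Omega_\pm=\R^2\times I_\pm,\qquad
\Sigma=\R^2\times\{0\}.
\]
The density $\varrho$ and the viscosity $\mu$ equal positive constants
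$\varrho_\pm$ and $\mu_\pm$ in $\Omega_\pm$. Gravity is $g>0$, the surface tension
is $\kappa\ge0$, and the steady magnetic field is $\bar B=(B,0,0)$ with $B\in\R$
arbitrary. We assume throughout that
\[
[\varrho]:=\varrho_+-\varrho_->0 .
\]
We write $x'=(x_1,x_2)$, $\nabla'=(\partial_1,\partial_2)$ and
$\Delta'=\partial_1^2+\partial_2^2$, and $\jump{f}$ is the trace of $f$ on $\Sigma$
from above minus the trace from below. Repeated indices are summed. Latin indices
run over $1,2,3$, and $\beta,\gamma$ run over $1,2$.

The unknowns are the displacement $\eta$, the velocity $v$ and the perturbation $q$
of the modified pressure. The flow map is $x+\eta(t,x)$, and it is continuous
across $\Sigma$. Put
\[
A^\top=(I+D\eta)^{-1},\qquad
\T_{ij}=q\delta_{ij}-\mu(A_{jk}\partial_kv_i+A_{ik}\partial_kv_j).
\]
The interface has tangent vectors $\mathsf t_\beta=e_\beta+\partial_\beta\eta$. Its
unit normal and twice its mean curvature are
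\begin{equation}\label{geom}
\nu=\frac{\mathsf t_1\times\mathsf t_2}{|\mathsf t_1\times\mathsf t_2|},\qquad
H=a^{\beta\gamma}\,\partial_\beta\partial_\gamma\eta\cdot\nu,\qquad
\text{where }(a^{\beta\gamma})=(\mathsf t_\beta\cdot\mathsf t_\gamma)^{-1}.
\end{equation}
The \emph{perturbed problem} is
\begin{equation}\label{NL}
\left\{\begin{array}{ll}
\partial_t\eta=v,\quad A_{jk}\partial_kv_j=0&\text{in }\Omega_\pm,\\[1mm]
\varrho\partial_tv_i+A_{jk}\partial_k\T_{ij}=B^2\partial_1^2\eta_i
 &\text{in }\Omega_\pm,\\[1mm]
\jump{v}=0,\quad \jump{\T}\nu=(g[\varrho]\eta_3+\kappa H)\nu&\text{on }\Sigma,\\[1mm]
v=0&\text{on }\partial\Omega .
\end{array}\right.
\end{equation}
The stress condition in \cite{JJW} also contains a magnetic term. For
$\bar B=(B,0,0)$ it is a multiple of $\mathsf t_1\cdot\nu$, and hence vanishes.

\subsection{Linearization around the steady state}

Let $\mathbb Dv=\nabla v+\nabla v^\top$ and $S(v,q)=qI-\mu\mathbb Dv$. Consider the
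linear system
\begin{equation}\label{L}
\left\{\begin{array}{ll}
\partial_t\eta=v,\quad \dv v=d&\text{in }\Omega_\pm,\\[1mm]
\varrho\partial_tv+\dv S(v,q)=B^2\partial_1^2\eta+f&\text{in }\Omega_\pm,\\[1mm]
\jump{v}=0,\quad \jump{S(v,q)}e_3=(g[\varrho]\eta_3+\kappa\Delta'\eta_3)e_3+h
 &\text{on }\Sigma,\\[1mm]
v=0&\text{on }\partial\Omega .
\end{array}\right.
\end{equation}
The \emph{linearized problem} is \eqref{L} with $(f,d,h)=0$. In that case
$\dv S(v,q)=\nabla q-\mu\Delta v$.

We now describe the earlier work. Guo and Tice \cite{GT2} constructed viscous R-T
modes by minimizing a family of modified energies and finding a fixed point in the
modification parameter. They superposed the modes by Fourier synthesis. Wang
\cite{W1} adapted their construction to MHD, and it is the one used in \cite{JJW}.
To reach the nonlinear problem, \cite{JJW} follows a second idea of Guo and Tice
\cite{GT1}: rescale a family of hypothetical stable solutions, pass to a weak limit
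in the equations and jump conditions, and identify the limit by a uniqueness
theorem for the linearized problem. Such uniqueness theorems are still used for
results of this type; see, for example, \cite{LW}.

Later, Wang \cite{W2} proved the stronger statement that solutions with arbitrarily
small data reach a fixed size, in the case $\kappa=0$. Jiang, Jiang and Zhan
\cite{JJZ} did so for $\kappa\ge0$ in a horizontally periodic slab. Both papers use
the bootstrap method of Guo and Strauss \cite{GS}. They need the sharp linear
growth rate and higher-order nonlinear energy estimates, and we do not recover
their conclusions.

The ideas used here have the following antecedents. Pr\"uss and Simonett \cite{PS}
found the growth rate for two viscous fluids filling the whole space as a zero of
an explicit scalar boundary symbol. For a smooth density, Lafitte and Nguyen
\cite{LN} inverted the coercive part of the mode equation and studied the
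eigenvalues of the resulting compact operator, in the manner of the
Birman--Schwinger principle. For a sharp interface the corresponding operator has
rank one, and this is what we exploit. Testing a nonlinear equation against an
unstable mode is also an old device, familiar from Kaplan's eigenfunction method
\cite{Ka}, and the identity we use is a version of the reciprocity theorem of
linear elastodynamics \cite{Ac}. We have not seen it used in place of the limiting
argument of \cite{GT1,JJW}. No result from these works is needed below. The proofs
use only the Riesz representation theorem, Plancherel's theorem, and the standard
Sobolev and trace inequalities.

Section 2 contains the statements. A growing solution of the linearized problem is
constructed in Section 3. The linear theorem is deduced from it in Section 4, and
the nonlinear theorem in Section 5.

\section{Main results}

For an integer $k\ge0$, let $\Hb^k$ be the space of functions whose restrictions to
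$\Omega_\pm$ lie in $H^k(\Omega_\pm)$. With $\hat f$ denoting the Fourier transform
in $x'$, we use the norm
\[
\|f\|_k^2=\sum_{j=0}^k\int_{\R^2}(1+|\xi|^2)^{k-j}
\|\partial_3^j\hat f(\xi,\cdot)\|^2_{L^2(I_+\cup I_-)}\dd\xi ,
\]
which is equivalent to the usual one. The norm of a tuple is the sum of the norms
of its entries. The letter $C$ denotes constants depending only on $\varrho_\pm$,
$\mu_\pm$, $g$, $\kappa$ and $B$.

The first result is \cite[Theorem 2.1]{JJW}.

\begin{thm}\label{thmL}
The linearized problem is globally unstable in $\Hb^k$ for every $k$, in the
following sense. There are $C_1,\lambda_0>0$ such that, for all integers
$j\ge k\ge0$ and all $\alpha>0$, one can find a constant $C_{j,k}$, depending on
$j$ and $k$ but not on $\alpha$, and solutions $(\eta_n,v_n,q_n)$, $n\ge1$, on the
time interval $[0,\infty)$ with
\[
\|(\eta_n,v_n,q_n)(0)\|_j\le\frac1n,\qquad
\|v_n(t)\|_k\ge\alpha\quad\text{whenever }t\ge C_{j,k}+C_1\ln(\alpha n).
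\]
In addition, $\|\eta_n(t)\|_k\ge\lambda_0\|v_n(t)\|_k$, and
$\|v_n(t)\|_k\to\infty$ as $t\to\infty$.
\end{thm}

The idea of the proof is that gravity and surface tension enter only through the
normal stress on $\Sigma$. For each rate $\lambda>0$ and frequency $\xi$ we solve
the problem in which the normal stress has a jump of unit amplitude. The solution
is a normal mode when a single number $\Phi(\lambda,\xi)$ equals $1$, and this
equation is solved by the intermediate value theorem.

We turn to the nonlinear problem. By a \emph{solution on $(0,T)$} we mean a triple
$(\eta,v,q)\in L^\infty(0,T;\Hb^3)$ that satisfies \eqref{NL} almost everywhere,
with weak time derivatives and with boundary values taken as traces.

\begin{definition}\label{def}
Let $k\ge3$. The perturbed problem has \emph{global stability of order $k$} if
there are $\delta,C_2>0$ and $F:[0,\delta)\to[0,\infty)$ with $F(z)\le C_2z$ such
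that the following holds. For every $T>0$ and all data with $\jump{\eta_0}=0$ and
$\|(\eta_0,v_0)\|_k<\delta$, there is a solution on $(0,T)$ with
$(\eta,v)(0)=(\eta_0,v_0)$ and
\[
\esssup_{0<t<T}\|(\eta,v,q)(t)\|_3\le F\big(\|(\eta_0,v_0)\|_k\big).
\]
\end{definition}

The definition in \cite{JJW} also asks that $\eta$ be $C^2$ up to the boundary in
each layer when $\kappa>0$. The property defined there implies the one above, so
the next theorem contains \cite[Theorem 2.2]{JJW}.

\begin{thm}\label{thmN}
Global stability of order $k$ fails for every $k\ge3$. In fact, there are
$u_0\in\bigcap_k\Hb^k$ and $c>0$ with the following property. If
$0<\varepsilon<1$ and $T=\frac12C_1\ln(1/\varepsilon)$, then every solution on
$(0,T)$ with data $(0,\varepsilon u_0)$ satisfies
\begin{equation}\label{sqrt}
\esssup_{0<t<T}\|(\eta,v,q)(t)\|_3\ge c\sqrt\varepsilon .
\end{equation}
\end{thm}

The proof rests on the symmetry of the linearized problem. A growing solution, run
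backward in time, is a decaying solution of the adjoint problem. Its pairing with a
nonlinear solution is therefore constant up to quadratic errors. This pairing has
size $\varepsilon$ initially, but it would become much smaller if the solution
obeyed a Lipschitz bound.

\begin{rem}
By \eqref{sqrt}, stability fails even if $F(z)\le C_2z$ is weakened to
$F(z)=o(\sqrt z)$ as $z\to0$. By rotation about the vertical axis, both theorems
hold for every constant horizontal field. The failure of stability is not caused by
incompatible initial data; see Remark \ref{compat}.
\end{rem}

\section{Construction of a growing solution to the linearized equations}

\subsection{Normal modes with a prescribed stress jump}

For $\lambda>0$ and $\xi\in\R^2\setminus\{0\}$, put $r=|\xi|$ and
$m=\varrho\lambda^2+B^2\xi_1^2$. Primes on functions of $x_3$ denote derivatives.
On the real space $H^2_0(-1,1)$ define
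\[
Q_{\lambda,\xi}(\psi,\phi)=\int_{-1}^1
m\Big(\psi\phi+\frac{\psi'\phi'}{r^2}\Big)
+\lambda\mu\Big(4\psi'\phi'
+\frac{(\psi''+r^2\psi)(\phi''+r^2\phi)}{r^2}\Big)\dd x_3 .
\]
The quantity $Q_{\lambda,\xi}(\phi,\phi)$ controls the squared $L^2$ norms of
$\phi$, $\phi'$ and $\phi''+r^2\phi$. Thus $Q_{\lambda,\xi}$ is an inner product
equivalent to the usual one, and there is a unique
$\psi=\psi_{\lambda,\xi}\in H_0^2(-1,1)$ with
\begin{equation}\label{riesz}
Q_{\lambda,\xi}(\psi,\phi)=\phi(0)\qquad\text{for all }\phi\in H^2_0(-1,1).
\end{equation}
The form depends continuously on $(\lambda,\xi)$ in operator norm, so
$\psi_{\lambda,\xi}$ depends continuously on $(\lambda,\xi)$ in $H_0^2(-1,1)$.
Define
\begin{equation}\label{stress}
\tau=\lambda\mu(\psi''+r^2\psi),\qquad
\sigma=r^{-2}(\tau'-m\psi')-4\lambda\mu\psi',
\end{equation}
the latter as a distribution on $(-1,1)$, and
\[
w=(ir^{-2}\xi\,\psi',\ \psi),\qquad \varpi=\sigma+2\lambda\mu\psi',\qquad
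\Phi(\lambda,\xi)=(g[\varrho]-\kappa r^2)\,\psi(0).
\]

\begin{lem}\label{mode}
For every $k$, the map $(\lambda,\xi)\mapsto(w,\varpi)$ is continuous with values
in $H^k(I_\pm)$. If $\Phi(\lambda,\xi)=1$, then
\[
(\eta,v,q)=(w,\lambda w,\varpi)E,\qquad E=e^{\lambda t+i\xi\cdot x'},
\]
satisfies the linearized problem.
\end{lem}

\begin{proof}
In the sense of distributions on $(-1,1)$, equation \eqref{riesz} reads
\begin{equation}\label{ode}
\sigma'+\tau+m\psi=\delta_0,
\end{equation}
where $\delta_0$ is the Dirac mass at $0$. Hence $\sigma$ is a function, of class
$H^1$ on $I_\pm$, with $\jump{\sigma}=1$. Then \eqref{stress} gives
$\tau'\in L^2(-1,1)$, so $\jump{\tau}=0$. On $I_\pm$, equation \eqref{ode} has
constant coefficients:
\[
\lambda\mu\psi''''=(m+2\lambda\mu r^2)\psi''-r^2(m+\lambda\mu r^2)\psi .
\]
Differentiating it shows that continuity of $(\lambda,\xi)\mapsto\psi$ in
$H^k(I_\pm)$, $k\ge2$, implies continuity in $H^{k+2}(I_\pm)$. This proves the
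first assertion.

Clearly $\partial_t\eta=v$ and $\dv v=0$. Since $\psi\in H_0^2(-1,1)$, the field
$w$ is continuous at $0$ and vanishes at $\pm1$. The entries of $S=S(v,q)$ are
\[
S_{\beta\gamma}=(\varpi\delta_{\beta\gamma}
 +2\lambda\mu r^{-2}\xi_\beta\xi_\gamma\psi')E,\qquad
S_{\beta3}=-ir^{-2}\xi_\beta\tau E,\qquad S_{33}=\sigma E .
\]
By \eqref{stress} and \eqref{ode}, in $\Omega_\pm$ we have
\[
\dv S=\big(i\xi\,(\sigma+4\lambda\mu\psi'-r^{-2}\tau'),\ \tau+\sigma'\big)E
=-mwE=B^2\partial_1^2\eta-\varrho\partial_tv .
\]
Finally, $\jump{S}e_3=Ee_3$, whereas
$g[\varrho]\eta_3+\kappa\Delta'\eta_3=\Phi(\lambda,\xi)E$ on $\Sigma$.
\end{proof}

\subsection{The growth rate}

\begin{lem}\label{rate}
There are constants $0<\lambda_*<\Lambda$, a closed disc $K\subset\{\xi_2>0\}$ of
positive radius, and a continuous function $\lambda:K\to[\lambda_*,\Lambda]$ such
that $\Phi(\lambda(\xi),\xi)=1$ on $K$.
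\end{lem}

\begin{proof}
By \eqref{riesz} and the Cauchy--Schwarz inequality for $Q_{\lambda,\xi}$,
\begin{equation}\label{max}
\psi_{\lambda,\xi}(0)=\max_{\phi\ne0}\frac{\phi(0)^2}{Q_{\lambda,\xi}(\phi,\phi)}>0 ,
\end{equation}
with the maximum attained at $\phi=\psi_{\lambda,\xi}$. The denominator is strictly
increasing in $\lambda$, so $\psi_{\lambda,\xi}(0)$ is strictly decreasing in
$\lambda$.

Fix $\xi^*=(0,r_*)$ with $r_*>0$ and $\kappa r_*^2<g[\varrho]$. At this frequency
$m=\varrho\lambda^2$. Therefore $Q_{\lambda,\xi^*}\le\lambda Q_{1,\xi^*}$ as
quadratic forms for $\lambda\le1$, and the reverse inequality holds for
$\lambda\ge1$. By \eqref{max}, $\Phi(\lambda,\xi^*)$ tends to $\infty$ as
$\lambda\to0$ and to $0$ as $\lambda\to\infty$. So there are $0<\lambda_*<\Lambda$
such that
\[
\Phi(\lambda_*,\xi)>1>\Phi(\Lambda,\xi)
\]
at $\xi=\xi^*$, and, by continuity, on a small closed disc $K$ centered at $\xi^*$.
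For each $\xi\in K$ the equation $\Phi(\lambda,\xi)=1$ then has exactly one root
$\lambda(\xi)\in[\lambda_*,\Lambda]$. The graph of this function is the compact set
$\{\Phi=1\}\cap([\lambda_*,\Lambda]\times K)$, so the function is continuous.
\end{proof}

\subsection{Fourier synthesis}

\begin{pro}\label{grow}
The linearized problem has a real solution $(\zeta,u,p)$ that belongs to
$C^\infty(\R;\Hb^k)$ for every $k$, with $\zeta(t),u(t)\in H^1_0(\Omega)$ and
$u(0)\ne0$. For all $k\ge0$ and $t\ge0$ it satisfies
\begin{gather}
e^{\lambda_*t}\|u(0)\|_k\le\|u(t)\|_k\le\Lambda\|\zeta(t)\|_k,\label{forward}\\
\|(\zeta,u,p)(-t)\|_k\le e^{-\lambda_*t}\|(\zeta,u,p)(0)\|_k .\label{backward}
\end{gather}
\end{pro}

\begin{proof}
Evaluate $w$ and $\varpi$ at $(\lambda(\xi),\xi)$, and set
\[
(\zeta,u,p)(t,x)=\operatorname{Re}\int_K\big(w,\lambda(\xi)w,\varpi\big)(\xi,x_3)\,
e^{\lambda(\xi)t+i\xi\cdot x'}\dd\xi .
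\]
By Lemmas \ref{mode} and \ref{rate}, all $x_3$-derivatives of $w$ and $\varpi$ are
bounded on $K\times I_\pm$. We may therefore differentiate under the integral, and
$(\zeta,u,p)$ solves the linearized problem. Both $\zeta$ and $u$ are continuous
across $\Sigma$ and vanish on $\partial\Omega$.

The integral and its complex conjugate have Fourier supports in the disjoint sets
$K$ and $-K$. Hence, for $l\ge0$,
\begin{align*}
\|\partial_t^l\zeta(t)\|_k^2&=\int_K\lambda(\xi)^{2l}e^{2\lambda(\xi)t}N_k(\xi)\dd\xi,\\
\|\partial_t^lp(t)\|_k^2&=\int_K\lambda(\xi)^{2l}e^{2\lambda(\xi)t}P_k(\xi)\dd\xi,
\end{align*}
where $N_k,P_k\ge0$ are continuous and independent of $t$ and $l$. Moreover
$N_k>0$, because $\psi(0)>0$. Since $u=\partial_t\zeta$ and
$\lambda_*\le\lambda(\xi)\le\Lambda$, all the assertions follow.
\end{proof}

\section{Global instability for the linearized problem}

\begin{proof}[Proof of Theorem \ref{thmL}]
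Let $c_j=\|(\zeta,u,p)(0)\|_j$ and $(\eta_n,v_n,q_n)=(\zeta,u,p)/(nc_j)$. The
initial $\Hb^j$ norm is $1/n$. By \eqref{forward}, for $t\ge0$,
\[
\Lambda\|\eta_n(t)\|_k\ge\|v_n(t)\|_k\ge\frac{\|u(0)\|_k}{nc_j}\,e^{\lambda_*t}.
\]
The theorem follows with $\lambda_0=1/\Lambda$, $C_1=1/\lambda_*$ and
$C_{j,k}=C_1\ln\big(c_j/\|u(0)\|_k\big)$.
\end{proof}

\section{Proof of Theorem \ref{thmN}}

Throughout this section, $(\eta,v,q)$ is a solution of \eqref{NL} on $(0,T)$ with
data $(\eta_0,v_0)$, where $\jump{\eta_0}=0$, and
\[
M=\esssup_{0<t<T}\|(\eta,v,q)(t)\|_3 .
\]
No constant below depends on $T$.

\subsection{Estimate of the nonlinear terms}

\begin{lem}\label{rem}
There is $M_0>0$ such that, if $M\le M_0$, then $(\eta,v,q)$ solves \eqref{L} with
\begin{equation}\label{quad}
\|f\|_0+\|d\|_0+\|h\|_{L^2(\Sigma)}\le CM^2\qquad\text{for a.e. }t\in(0,T).
\end{equation}
\end{lem}

\begin{proof}
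Put $G=I-A$ and $R_{ij}=\mu(G_{jk}\partial_kv_i+G_{ik}\partial_kv_j)$, so that
$\T=S(v,q)+R$. Then \eqref{NL} is \eqref{L} with
\begin{gather*}
f_i=G_{jk}\partial_k\T_{ij}-\partial_jR_{ij},\qquad d=G_{jk}\partial_kv_j,\\
h=\big((g[\varrho]\eta_3+\kappa H)I-\jump{\T}\big)(\nu-e_3)
+\kappa(H-\Delta'\eta_3)e_3-\jump{R}e_3 .
\end{gather*}
The space $\Hb^2$ is an algebra and embeds in $L^\infty$. For small $M_0$, the
Neumann series for $A$ gives $\|G\|_2\le CM$, whence $\|R\|_2\le CM^2$ and
$\|\T\|_2\le CM$. This bounds $f$ and $d$.

By \eqref{geom}, $\nu$ and $a^{\beta\gamma}$ are smooth functions of $\nabla'\eta$
near $0$, where they take the values $e_3$ and $\delta_{\beta\gamma}$. Since
$|\nabla'\eta|\le CM$, we have on $\Sigma$
\[
|\nu-e_3|\le CM,\qquad |H-\Delta'\eta_3|\le CM|\nabla'\nabla'\eta| .
\]
The bound for $h$ follows from the trace inequality
$\|\cdot\|_{L^2(\Sigma)}\le C\|\cdot\|_1$, applied to $\eta$,
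$\nabla'\nabla'\eta$, $\T$ and $R$.
\end{proof}

\subsection{A reciprocity identity}

On fields in $\Hb^2$ with no jump across $\Sigma$, define the bounded symmetric
forms
\begin{align*}
\mathcal D(v,\phi)&=\frac12\int_\Omega\mu\,\mathbb Dv:\mathbb D\phi\dd x,\\
\mathcal V(\eta,\phi)&=B^2\int_\Omega\partial_1\eta\cdot\partial_1\phi\dd x
+\int_\Sigma\big(\kappa\nabla'\eta_3\cdot\nabla'\phi_3
 -g[\varrho]\eta_3\phi_3\big)\dd x' .
\end{align*}
Multiply the momentum equation in \eqref{L} by $\phi\in\Hb^2\cap H_0^1(\Omega)$ and
integrate by parts in each layer. The boundary term is
$-\int_\Sigma\jump{S}e_3\cdot\phi\dd x'$. Thus every solution of \eqref{L} in
$L^\infty(0,T;\Hb^3)$ with $\jump{\eta}=0$ and $f\in L^\infty(0,T;L^2)$ satisfies,
for a.e.\ $t$ and all such $\phi$,
\begin{equation}\label{green}
\int_\Omega\varrho\,\partial_tv\cdot\phi\dd x+\mathcal D(v,\phi)+\mathcal V(\eta,\phi)
=\int_\Omega(q\dv\phi+f\cdot\phi)\dd x+\int_\Sigma h\cdot\phi\dd x' .
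\end{equation}
The same identity, with $f=h=0$, holds for $(\zeta,u,p)$ at every $t\in\R$.

\begin{pro}\label{key}
If $M\le M_0$, then
\begin{equation}\label{main}
\Big|\int_\Omega\varrho\,v_0\cdot u(0)\dd x-\mathcal V(\eta_0,\zeta(0))\Big|
\le C\big(Me^{-\lambda_*T}+M^2\big).
\end{equation}
\end{pro}

\begin{proof}
By Lemma \ref{rem} and the equations, $\partial_t\eta\in L^\infty(0,T;\Hb^3)$ and
$\partial_tv\in L^\infty(0,T;L^2)$. Also $\jump{\eta}=0$, and
$v(t)\in H^1_0(\Omega)$ for a.e.\ $t$. So
\[
W(t)=\int_\Omega\varrho\,v(t)\cdot u(-t)\dd x-\mathcal V\big(\eta(t),\zeta(-t)\big)
\]
is Lipschitz on $[0,T]$, and the left side of \eqref{main} is $|W(0)|$. In the next
two displays, $\eta,v,f,d,h$ and their derivatives are evaluated at time $t$, and
$\zeta,u,p$ and their derivatives at time $-t$. We have
\[
W'=\Big(\int_\Omega\varrho\,\partial_tv\cdot u\dd x+\mathcal V(\eta,u)\Big)
-\Big(\int_\Omega\varrho\,\partial_tu\cdot v\dd x+\mathcal V(\zeta,v)\Big).
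\]
Apply \eqref{green} to $(\eta,v,q)$ with $\phi=u$, and to $(\zeta,u,p)$ with
$\phi=v$. The two terms $\mathcal D(v,u)$ cancel. Since $\dv u=0$ and $\dv v=d$, we
are left with
\[
W'=\int_\Omega(f\cdot u-p\,d)\dd x+\int_\Sigma h\cdot u\dd x' .
\]
By \eqref{backward} and \eqref{quad},
\[
|W'(t)|\le CM^2e^{-\lambda_*t},\qquad |W(t)|\le CMe^{-\lambda_*t}
\]
for a.e.\ $t$. The second bound holds at $t=T$ by continuity. Now \eqref{main}
follows from $|W(0)|\le|W(T)|+\int_0^T|W'|\dd t$.
\end{proof}

\subsection{Contradiction argument}

Take $u_0=u(0)$, $(\eta_0,v_0)=(0,\varepsilon u_0)$ and
$T=\frac12C_1\ln(1/\varepsilon)$, so that $e^{-\lambda_*T}=\sqrt\varepsilon$. If
$M>M_0$, then $M\ge M_0\sqrt\varepsilon$. If $M\le M_0$, we divide \eqref{main} by
$\varepsilon$ and obtain
\[
0<\int_\Omega\varrho|u_0|^2\dd x\le
C\Big(\frac M{\sqrt\varepsilon}+\frac{M^2}{\varepsilon}\Big).
\]
In both cases $M\ge c\sqrt\varepsilon$ with $c>0$ independent of $\varepsilon$,
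which is \eqref{sqrt}.

Suppose that global stability of order $k$ holds. For all small $\varepsilon$ it
provides a solution on $(0,T)$ with these data and with
$M\le C_2\varepsilon\|u_0\|_k$. This contradicts \eqref{sqrt} as $\varepsilon\to0$,
and Theorem \ref{thmN} is proved.\qed

\begin{rem}\label{compat}
For $\eta_0=0$ we have $A=I$ and $\nu=e_3$ initially. The data
$(0,\varepsilon u_0)$ therefore satisfy exactly the incompressibility, continuity,
no-slip and tangential stress conditions in \eqref{NL}.

The proof also applies to any family of data
$\varepsilon(\zeta(0),u(0))+o(\varepsilon)$ in $\Hb^3$ with $\jump{\eta_0}=0$. This
includes data of the kind used in \cite{JJW}, and it leaves room for the quadratic
corrections by which further compatibility conditions are usually met
(cf.\ \cite{JJZ}). Indeed, \eqref{green} for $(\zeta,u,p)$ with $\phi=u$ shows that
$\int_\Omega\varrho|u|^2\dd x+\mathcal V(\zeta,\zeta)$ is nonincreasing, and by
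\eqref{backward} it tends to $0$ as $t\to-\infty$. Hence
$-\mathcal V(\zeta(0),\zeta(0))\ge\int_\Omega\varrho|u_0|^2\dd x$. For such data and
small $\varepsilon$, the left side of \eqref{main} is again at least
$\varepsilon\int_\Omega\varrho|u_0|^2\dd x$, and \eqref{sqrt} follows as before.
\end{rem}

\end{document}
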